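\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\dd{\,{\rm d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke eigenvalues in short intervals]
{Power sums and signs of Hecke eigenvalues in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a holomorphic newform without complex multiplication, we show that each sign is taken by a positive proportion of the Hecke eigenvalues in every interval $(x,x+x^{7/17+\eps}]$ with $x$ large, and we find the order of all power sums over either sign there. Earlier results on signs in all intervals stop at length $\sqrt x$. We also bound the sum of the eigenvalues up to $x$ by $O(x^{1/3}(\log x)^{-0.717})$, beyond the limit $-0.151\cdots$ of Rankin's method.
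\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a normalized newform of even weight $k\ge2$ and trivial character for $\Gamma_0(N)$, with Fourier expansion
$$
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}.
$$
We assume throughout that $f$ has no complex multiplication, which is automatic when $N$ is squarefree. The eigenvalues $\lambda_f(n)$ are real and multiplicative. They satisfy the Hecke relation
\begin{equation}\label{Hecke}
\lambda_f(mn)=\sum_{\substack{a\mid(m,n)\\ (a,N)=1}}\mu(a)\lambda_f(m/a)\lambda_f(n/a),
\end{equation}
as well as the bounds of Deligne \cite{De} and of Rankin and Selberg,
\begin{equation}\label{basic}
|\lambda_f(n)|\le d(n),\qquad \sum_{n\le x}\lambda_f(n)^2\ll_f x,
\end{equation}
where $d(n)$ is the number of divisors of $n$.

Rankin \cite{Ran85} and Wu \cite{Wu} bounded the power sums $\sum_{n\le x}|\lambda_f(n)|^{2r}$ from above and below by means of a few symmetric power $L$-functions. The Sato--Tate law is now known with an error term \cite{NT,Th}, and it shows that for $r>0$ these sums have order $x(\log x)^{\theta_r}$, where
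$$
\theta_r:=\frac2\pi\int_0^\pi|2\cos u|^{2r}\sin^2u\dd u-1
=\frac{4^r\Gamma(r+\frac12)}{\sqrt\pi\,\Gamma(r+2)}-1.
$$
One purpose of such estimates is to count the eigenvalues of a given sign. Put
$$
{\mathscr N}_f^{\pm}(x):=|\{n\le x:\lambda_f(n)\gtrless0\}|.
$$
Kohnen, Lau \& Shparlinski \cite{KLS} and Wu \cite{Wu} obtained lower bounds that lose a power of $\log x$. Lau \& Wu \cite{LW} then proved ${\mathscr N}_f^{\pm}(x)\gg_f x$, and Matom\"aki \& Radziwi\l\l\ \cite{MR15} showed that the two signs are equally frequent. The work \cite{MR16} carries this over to almost all short intervals.

Much less is known about \emph{all} short intervals. Lau \& Wu (\cite{LW}, Theorem 2) found a constant $C_f$ such that
\begin{equation}\label{LW}
{\mathscr N}_f^{\pm}(x+C_fx^{1/2})-{\mathscr N}_f^{\pm}(x)\gg_{f,\eps}x^{1/4-\eps}
\end{equation}
for large $x$, and we know of no result on signs in all intervals of smaller length. The usual comparison of moments needs the mean value of $\lambda_f(n)^2$ over the interval. This is available only down to lengths slightly below $x^{3/5}$ \cite{Hu}. Even under the Lindel\"of hypothesis that method requires length $x^{1/2+\eps}$ and loses a power of $\log x$; see J\"a\"asaari \cite{Ja} for a version on ${\rm GL}_n$. For non-vanishing alone, Kowalski, Robert \& Wu \cite{KRW} reached the length $x^{7/17+\eps}$.

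Our main result treats signs and sizes together in the whole of this last range. For $r\ge0$, define
$$
S_f^{\pm}(x,y;r):=\sum_{\substack{x<n\le x+y\\ \lambda_f(n)\gtrless\,0}}|\lambda_f(n)|^{2r}.
$$

\begin{theorem}\label{thm1}
Let $r\ge0$ and $\eps>0$. For either choice of sign, we have
$$
S_f^{\pm}(x,y;r)\asymp y(\log x)^{\theta_r}
$$
for $x\ge x_0(f,r,\eps)$ and $x^{7/17+\eps}\le y\le x$. The implied constants depend on $f$, $r$ and $\eps$.
\end{theorem}

In a long interval one can pass from one sign to the other by multiplying by a fixed prime with negative eigenvalue. In a short interval this is impossible, so we work first with almost primes, on which $\lambda_f$ is bounded. We construct many almost primes in the interval whose prime factors are all smaller than its length. For these the Sato--Tate law gives a lower bound for $|\lambda_f|$, which replaces the Rankin--Selberg mean value. Next we show that $\lambda_f$ cancels against a sieve weight concentrated on almost primes, so that both signs occur among them. The small prime factors are restored at the end, with no loss of a logarithm.

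\smallskip

The cancellation just mentioned comes from the summatory function
$$
S_f(x):=\sum_{n\le x}\lambda_f(n).
$$
The work of Walfisz \cite{Wa} and Deligne gives $S_f(x)\ll_{f,\eps} x^{1/3+\eps}$. Later results have the form $S_f(x)\ll x^{1/3}(\log x)^{\rho}$, with
$$
\rho=\begin{cases}
0&\text{Hafner \& Ivi\'c \cite{HI}},\\
-0.065\cdots&\text{Rankin \cite{Ran90}},\\
-0.118\cdots&\text{Wu \cite{Wu}}.
\end{cases}
$$
With the Sato--Tate law, Wu's argument gives $\rho=\theta_{1/2}=8/(3\pi)-1=-0.151\cdots$ (compare \cite{TW}). This is the limit of that argument, since it takes absolute values in the Voronoi series. We show that multiplicativity forces cancellation in the series.

\begin{theorem}\label{thm2}
For $x\ge2$, we have
$$
S_f(x)\ll_f x^{1/3}(\log x)^{8/(9\pi)-1}.
$$
Here $8/(9\pi)-1=-0.7170\cdots$.
\end{theorem}

The exponent of $x$ is expected to be $\frac14+\eps$, and we do not lower it. Our estimate reduces the critical part of the Voronoi series to the trivial bound for its terms of prime index, and multiplicativity gives no information about those terms.

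\smallskip

As an application of Theorem \ref{thm1} and its proof, we improve both the length of the interval and the count in \eqref{LW}. We also find very large eigenvalues of both signs in every such interval.

\begin{corollary}\label{cor}
Let $\eps>0$. There is $c=c(f,\eps)>0$ such that
$$
{\mathscr N}_f^{\pm}(x+y)-{\mathscr N}_f^{\pm}(x)\ge cy
$$
and
$$
\max_{x<n\le x+y}\big(\pm\lambda_f(n)\big)\ge\exp\Big(\frac{c\log x}{\log\log x}\Big)
$$
for $x\ge x_0(f,\eps)$ and $x^{7/17+\eps}\le y\le x$.
\end{corollary}

Both lower bounds are best possible apart from the value of $c$.

\medskip

{\bf Notation}. We write $e(t):=e^{2\pi it}$, and $m\sim M$ means $M\le m<2M$. The letter $p$ denotes a prime, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1):=\infty$. The number $\delta>0$ is fixed and arbitrarily small. Implied constants may depend on $f$, $r$, $\eps$, $\delta$ and on fixed smooth functions.

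\section{Method of almost primes}

The goal of this section is Lemma \ref{signs}, which produces almost primes with eigenvalues of each sign in a short interval.

\subsection{Quoted results}
Write $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$. Using the work of Newton \& Thorne \cite{NT}, Thorner (\cite{Th}, Theorem 1.1) proved that
\begin{equation}\label{ST}
\frac{|\{p\le x:\theta_f(p)\in J\}|}{\pi(x)}
=\frac2\pi\int_J\sin^2u\dd u+O\Big(\frac{\log\log x}{\sqrt{\log x}}\Big)
\end{equation}
for $x\ge3$, uniformly for intervals $J\subset[0,\pi]$. The set where $|2\cos u|<\kappa$ has Sato--Tate measure at most $\kappa$. Partial summation therefore gives the following lemma.

\begin{lemma}\label{primes}
Fix $r\ge0$ and $\eta,\kappa\in(0,1)$. As $x\to\infty$,
\begin{align}
\sum_{\substack{p\le x\\ \lambda_f(p)\ne0}}\frac{|\lambda_f(p)|^{2r}}p&=(\theta_r+1)\log\log x+O(1),\label{Mertens}\\
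\sum_{\substack{x^\eta<p\le x\\ |\lambda_f(p)|<\kappa}}\frac1p&\le\kappa\log(1/\eta)+o(1).\label{bad}
\end{align}
\end{lemma}

The next lemma is a case of Shiu's theorem \cite{Sh}.

\begin{lemma}\label{Shiu}
Let $g$ be multiplicative with $0\le g(n)\le d(n)^A$. For $x\ge2$ and $x^{1/4}\le y\le x$,
$$
\sum_{x<n\le x+y}g(n)\ll\frac y{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big),
$$
where the implied constant depends only on $A$.
\end{lemma}

We use the fundamental lemma of the sieve (\cite{IK}, Lemma 6.3) in the following form. Put $\Pi(z):=\prod_{p\le z}(1-1/p)$.

\begin{lemma}\label{sieve}
There is an absolute constant $s>1$ such that, for every $z\ge2$, there are real numbers $\mu_q^\pm$ supported on $q\le z^s$ with $|\mu_q^\pm|\le1$,
$$
\sum_{q\mid n}\mu_q^-\le{\bf 1}_{P^-(n)>z}\le\sum_{q\mid n}\mu_q^+\quad(n\ge1),
\qquad
\Big|\sum_q\frac{\mu_q^\pm}q-\Pi(z)\Big|\le\frac{\Pi(z)}{10}.
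$$
In particular, an interval of length $Z\ge z^{2s}$ contains $O(Z/\log z)$ positive integers $n$ with $P^-(n)>z$.
\end{lemma}

Finally we need the spacing theorem of Robert \& Sargos (\cite{RS}, Theorem 2).

\begin{lemma}\label{RS}
Fix a real number $\alpha\ne0,1$ and let $M,Z\ge1$. The number of integers $m_1,\dots,m_4\sim M$ with
$|m_1^\alpha+m_2^\alpha-m_3^\alpha-m_4^\alpha|\le M^\alpha/Z$ is $\ll_\alpha(M^2+M^4/Z)M^\delta$.
\end{lemma}

On integrating against a Fej\'er kernel, we deduce that for $|c_m|\le1$,
\begin{equation}\label{fourth}
\int_0^Z\Big|\sum_{m\sim M}c_m\,e\big(u(m/M)^\alpha\big)\Big|^4\dd u\ll_\alpha(ZM^2+M^4)M^\delta.
\end{equation}

\subsection{Products of three factors in a short interval}
An estimate of the following kind underlies the exponent $\frac7{17}$ in \cite{KRW}, and we claim no novelty for it. We include a proof of the case that we need.

\begin{lemma}\label{double}
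Let $H,L\ge1$, $T\ge\max(H,L^2)$ and $|a_h|,|b_n|\le1$. Then
$$
\Sigma:=\sum_{h\sim H}\sum_{n\sim L}a_hb_n\,e\bigg(T\sqrt{\frac{hL}{Hn}}\bigg)
\ll\big\{HL^{1/2}+(TH^6L^6)^{1/8}\big\}T^\delta.
$$
\end{lemma}

\begin{proof}
We may suppose that $T$ is large. For a fixed smooth function $W$ supported in $[\frac12,3]$, put
$$
K(\tau):=\sum_hW(h/H)\,e\big(\tau\sqrt{h/H}\big).
$$
We first show that
\begin{equation}\label{K4}
\int_Z^{2Z}|K(\tau)|^4\dd\tau\ll ZH^2T^\delta\qquad(T^{1/2}\ll Z\ll T).
\end{equation}
If $Z\ge H^2$, this follows from \eqref{fourth} with $\alpha=\frac12$. Suppose that $Z<H^2$. Let $W_1(v):=2vW(v^2)$ for $v>0$ and $W_1(v):=0$ otherwise. Poisson summation gives
$$
K(\tau)=H\sum_{\nu\in\Z}\int_\R W_1(v)\,e(\tau v-\nu Hv^2)\dd v.
$$
Put $M:=Z/H$. If $\nu\notin[M/10,10M]$, the derivative of the phase is $\gg Z+|\nu|H$ in absolute value. By repeated partial integration these terms contribute $O(1)$. In the other terms we write $W_1(v)=\int\widehat W_1(\xi)e(\xi v)\dd\xi$ and evaluate the Fresnel integral. This gives
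$$
K(\tau)=e(-\tfrac18)\int_{|\xi|\le Z/2}\widehat W_1(\xi)
\sum_{M/10\le\nu\le10M}\Big(\frac H{2\nu}\Big)^{1/2}e\Big(\frac{(\tau+\xi)^2}{4\nu H}\Big)\dd\xi+O(1),
$$
where the rapid decay of $\widehat W_1$ justifies the truncation. For fixed $\xi$, the substitution $u=(\tau+\xi)^2/(4Z)$ has derivative $\asymp1$ and turns the phase into $u(\nu/M)^{-1}$. By Minkowski's inequality and \eqref{fourth} with $\alpha=-1$, the integral in \eqref{K4} is
$$
\ll(H/M)^2(ZM^2+M^4)T^\delta+Z\ll(ZH^2+Z^2)T^\delta.
$$
This proves \eqref{K4}.

Now choose $W\ge0$ with $W=1$ on $[1,2]$. Cauchy's inequality in $h$ gives
$$
|\Sigma|^2\ll H^2L+H\sum_{\substack{n,n'\sim L\\ n<n'}}|K(\tau_{n,n'})|,
\qquad
\tau_{n,n'}:=T\big(\sqrt{L/n}-\sqrt{L/n'}\big),
$$
and $T^{1/2}\le T/L\ll\tau_{n,n'}\le T$. For an integer $j$, let $\rho_j$ be the number of pairs with $\tau_{n,n'}\in[j,j+1)$, and let $K_j$ be the maximum of $|K|$ on $[j,j+1]$. Then $\sum\rho_j\ll L^2$, and Lemma \ref{RS} with $\alpha=-\frac12$ gives $\sum\rho_j^2\ll L^{2+\delta}$. We have $K_j^4\ll\int_j^{j+1}(|K|^4+|K'|^4)$, and $K'$ has the same form as $K$ with another weight $W$. Hence \eqref{K4} gives $\sum_{\rho_j\ne0}K_j^4\ll T^{1+\delta}H^2$. By H\"older's inequality,
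$$
\sum_j\rho_jK_j\le\Big(\sum_j\rho_j\Big)^{1/2}\Big(\sum_j\rho_j^2\Big)^{1/4}\Big(\sum_{\rho_j\ne0}K_j^4\Big)^{1/4}
\ll L^{3/2}(TH^2)^{1/4}T^\delta,
$$
and the lemma follows.
\end{proof}

For the rest of this section we fix $0<\eps\le\frac1{100}$, take $X$ large, and put
$$
Y:=X^{7/17+\eps},\qquad I:=(X,X+Y].
$$
Fix nonzero smooth functions $U,V$ with values in $[0,1]$, compactly supported in $(1,2)$ and $(0,1)$ respectively. Define
$$
{\mathscr D}(n;q,\varrho):=\sum_{m_1,m_2\ge1}U\Big(\varrho\sqrt{\frac{m_1}{m_2}}\Big)V\Big(\frac{qnm_1m_2-X}Y\Big)
$$
and $c_0:=\int U(u)u^{-1}\dd u\int V(v)\dd v>0$.

\begin{lemma}\label{lattice}
Uniformly for $1\le q\le X^\eps$ and $X^{-\eps}\le\varrho\le X^\eps$, we have
$$
\sum_{n\le X^{3/17+\eps}}\Big|{\mathscr D}(n;q,\varrho)-\frac{c_0Y}{qn}\Big|\ll YX^{-\eps/2}.
$$
\end{lemma}

\begin{proof}
Consider $n\sim L$, where $1\le L\le X^{3/17+\eps}$. Apply Poisson summation in $m_1$ and $m_2$, and use the coordinates
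$$
m_1=\sqrt w\,u/\varrho,\qquad m_2=\sqrt w\,\varrho/u,\qquad w=(X+vY)/(qn).
$$
Note that $w\gg X^{4/5}$. We obtain
$$
{\mathscr D}(n;q,\varrho)=\frac Y{qn}\sum_{h_1,h_2\in\Z}\iint U(u)V(v)\,
e\Big(-\sqrt w\Big(\frac{h_1u}\varrho+\frac{h_2\varrho}u\Big)\Big)\frac{\dd u}u\dd v.
$$
The term $h_1=h_2=0$ equals $c_0Y/(qn)$. For the other terms, put $h:=h_1h_2$ and
$$
H_0:=X^{1+\delta}qL/Y^2\le X^{6/17+\delta}\le X^{2/5}.
$$

If $h\le0$, the derivative of the phase in $u$ is $\gg\sqrt w\,X^{-\eps}(|h_1|+|h_2|)$ in absolute value. If $h>H_0$, then $|h_1u/\varrho+h_2\varrho/u|\ge2\sqrt h$, so the derivative in $v$ is $\gg(X^\delta h/H_0)^{1/2}$ in absolute value. In both cases the higher derivatives are bounded by constant multiples of the first. Repeated partial integration shows that these integrals have sum $O(X^{-1})$.

If $1\le h\le H_0$, the only stationary point in $u$ is $u_0=\varrho\sqrt{h_2/h_1}$. The integral over $u$ equals
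$$
U(u_0)(4hw)^{-1/4}\,e\big(\mp(2\sqrt{hw}+\tfrac18)\big)+O\big((hw)^{-3/4}\big),
$$
where $\pm$ is the sign of $h_1$. This follows by stationary phase when $\frac12\le u_0\le4$, and by partial integration otherwise. Consequently
$$
{\mathscr D}(n;q,\varrho)=\frac Y{qn}\bigg\{c_0+\int V(v)\sum_{h\le H_0}\frac{c(h)}{(hw)^{1/4}}
\cos\Big(4\pi\sqrt{hw}+\frac\pi4\Big)\dd v+O(X^{-1/3})\bigg\},
$$
where $c(h)\ll d(h)$ is independent of $n$ and $v$.

Write the absolute values in the lemma as factors $b_n=\pm1$. Fix $v$, restrict to $h\sim H$ with $1\le H\le H_0$, and put $T:=2\sqrt{H(X+vY)/(qL)}$. Then $T\ge X^{2/5}\ge\max(H,L^2)$. By Lemma \ref{double}, the contribution of these terms is
$$
\ll\frac Y{qL}\,T^{-1/2}\big\{HL^{1/2}+(TH^6L^6)^{1/8}\big\}X^{2\delta}.
$$
Both terms increase with $H$, and $T\asymp X^{1+\delta/2}/Y$ when $H=H_0$. The last expression is thus
$$
\ll Y\Big\{\Big(\frac{XL}{Y^3}\Big)^{1/2}+\Big(\frac{X^3L^4}{Y^9}\Big)^{1/8}\Big\}X^{3\delta}
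\ll Y\big(X^{-1/34}+X^{-5\eps/8}\big)X^{3\delta}.
$$
It remains to take $\delta=\eps/100$ and to sum over dyadic $H$ and $L$.
\end{proof}

\subsection{Almost primes whose eigenvalue is not small}
With $s$ as in Lemma \ref{sieve}, put
$$
\eta:=\eps/(5s),\qquad z:=X^\eta,\qquad D:=z^s=X^{\eps/5}.
$$
The Sato--Tate law has been used before to discard primes with small eigenvalue, for instance in \cite{KM}. In a short interval this can be done only for primes smaller than the length, which is why we need Lemma \ref{lattice}.

\begin{lemma}\label{lower}
There is $c_1=c_1(f,\eps)>0$ such that, for large $X$,
$$
\sum_{\substack{\ell\in I\\ P^-(\ell)>z}}|\lambda_f(\ell)|\ge\frac{c_1Y}{\log X}.
$$
\end{lemma}

\begin{proof}
Let ${\mathscr A}$ be the set of $\ell\in I$ all of whose prime factors lie in $(z,X^{7/17}]$. We first prove that
\begin{equation}\label{A}
|{\mathscr A}|\gg Y/\log X.
\end{equation}
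Consider the sum
$$
{\mathscr T}:=\sum_{j}\sum_{p}\sum_{\substack{m_1,m_2\\ P^-(m_1m_2)>z}}
U\Big(2^{-j}\sqrt{\frac{m_1}{m_2}}\Big)V\Big(\frac{pm_1m_2-X}Y\Big),
$$
where $1\le2^j\le D$ and $X^{3/17+\eps/2}<p\le X^{3/17+\eps}$. In a nonzero term we have
$$
m_2\le m_1\le2D\sqrt{2X/p}\le X^{7/17},
$$
so $pm_1m_2\in{\mathscr A}$. The ratio $m_1/m_2$ determines $j$, and each element of ${\mathscr A}$ has at most $2/\eta$ prime factors. Hence ${\mathscr T}\ll|{\mathscr A}|$.

Write $\chi(m):={\bf 1}_{P^-(m)>z}$ and $\chi^\pm(m):=\sum_{q\mid m}\mu_q^\pm$. We use the vector sieve inequality of Br\"udern \& Fouvry \cite{BF},
$$
\chi(m_1)\chi(m_2)\ge\chi^-(m_1)\chi^+(m_2)+\chi^+(m_1)\chi^-(m_2)-\chi^+(m_1)\chi^+(m_2).
$$
The sum over $m_1,m_2$ with $q_1\mid m_1$ and $q_2\mid m_2$ is ${\mathscr D}(p;q_1q_2,2^{-j}\sqrt{q_1/q_2})$, and Lemma \ref{lattice} applies to it for all $q_1,q_2\le D$. With $\Pi^\pm:=\sum_q\mu_q^\pm/q$, we find that
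$$
{\mathscr T}\ge c_0Y\,\Pi^+(2\Pi^--\Pi^+)\sum_j\sum_p\frac1p-O\big(D^2YX^{-\eps/2}\log X\big).
$$
Here $\Pi^+(2\Pi^--\Pi^+)\ge\frac12\Pi(z)^2\gg(\log X)^{-2}$. There are $\gg\log X$ values of $j$, and $\sum_p1/p\gg1$. This proves \eqref{A}.

The number of elements of ${\mathscr A}$ that are not squarefree is at most
$$
\sum_{z<p\le X^{7/17}}\Big(\frac Y{p^2}+1\Big)\ll\frac Yz+X^{7/17}=o\Big(\frac Y{\log X}\Big).
$$
If $p\le X^{7/17}$, then $Y/p\ge X^\eps\ge z^{2s}$, so by Lemma \ref{sieve} the set ${\mathscr A}$ contains $O(Y/(p\log X))$ multiples of $p$. By \eqref{bad}, the number of elements of ${\mathscr A}$ having a prime factor $p$ with $|\lambda_f(p)|<\kappa$ is therefore $\ll(\kappa+o(1))Y/\log X$. The implied constant does not depend on $\kappa$.

Fix $\kappa\in(0,1)$ small enough. In view of \eqref{A}, there remain $\gg Y/\log X$ squarefree $\ell\in{\mathscr A}$ with $|\lambda_f(p)|\ge\kappa$ for all $p\mid\ell$. Each of them satisfies $|\lambda_f(\ell)|\ge\kappa^{2/\eta}$.
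\end{proof}

\subsection{Separation of the signs}
Sieve weights were applied to sign changes of $\lambda_f$ in \cite{MR15}. We use a smooth Selberg weight, and we prove its concentration on almost primes by the Fourier method of \cite{Po}.

\begin{lemma}\label{signs}
There are constants $\beta,c_2>0$, depending on $f$ and $\eps$, such that for large $X$ and either sign,
$$
\big|\{\ell\in I:P^-(\ell)>X^\beta,\ \pm\lambda_f(\ell)\ge c_2\}\big|\gg\frac Y{\log X}.
$$
\end{lemma}

\begin{proof}
Fix a smooth real function $F$ supported in $[-1,1]$ with $F(0)=1$, and put
$$
\omega(\ell):=\bigg(\sum_{q\mid\ell}\mu(q)F\Big(\frac{\log q}{\log z}\Big)\bigg)^2.
$$
Then $\omega\ge0$, and $\omega(\ell)=1$ if $P^-(\ell)>z$. Lemma \ref{lower} gives
\begin{equation}\label{w1}
\sum_{\ell\in I}|\lambda_f(\ell)|\,\omega(\ell)\ge c_1Y/\log X.
\end{equation}

We have $S_f(t)\ll t^{1/3}$ by Theorem \ref{thm2}, whose proof does not use the present lemma. By \eqref{Hecke} it follows that
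$$
\sum_{\substack{\ell\le t\\ q\mid\ell}}\lambda_f(\ell)
=\sum_{\substack{a\mid q\\ (a,N)=1}}\mu(a)\lambda_f(q/a)S_f\Big(\frac t{qa}\Big)
\ll d(q)^2(t/q)^{1/3}\ll t^{1/3},
$$
uniformly in $q$. Expanding the square in $\omega$, we get
\begin{equation}\label{w2}
\sum_{\ell\in I}\lambda_f(\ell)\,\omega(\ell)\ll z^2X^{1/3}=o(Y/\log X).
\end{equation}

Next we show that, for $0<\sigma<1$,
\begin{equation}\label{w3}
\sum_{\substack{\ell\in I\\ P^-(\ell)\le z^\sigma}}d(\ell)\,\omega(\ell)\le\frac{C\sigma Y}{\log X},
\end{equation}
where $C$ is independent of $\sigma$. Write $e^uF(u)=\int_\R G(\xi)e^{-i\xi u}\dd\xi$, with $G$ rapidly decreasing. Then
$$
\sum_{q\mid\ell}\mu(q)F\Big(\frac{\log q}{\log z}\Big)
=\int_\R G(\xi)\prod_{p\mid\ell}\big(1-p^{-(1+i\xi)/\log z}\big)\dd\xi.
$$
The factor at $p$ has absolute value at most
$$
u_p:=\min\big\{2,\ (1+|\xi|)\log p/\log z\big\}.
$$
We always have $u_p^2\le2u_p$, and $u_p^2\le\sigma(1+|\xi|)u_p$ when $p\le z^\sigma$. If $P^-(\ell)\le z^\sigma$, Cauchy's inequality thus gives
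$$
d(\ell)\,\omega(\ell)\ll\sigma\int_\R|G(\xi)|(1+|\xi|)\,g_\xi(\ell)\dd\xi,
\qquad
g_\xi(\ell):=d(\ell)\prod_{p\mid\ell}2u_p.
$$
The function $g_\xi$ is multiplicative, and $0\le g_\xi(\ell)\le d(\ell)^3$. Splitting the primes at $z^{1/(1+|\xi|)}$, we see that
$$
\sum_{p\le X}\frac{g_\xi(p)}p\le8\log(1+|\xi|)+O(1).
$$
By Lemma \ref{Shiu}, $\sum_{\ell\in I}g_\xi(\ell)\ll(1+|\xi|)^8Y/\log X$ uniformly in $\xi$. Integration over $\xi$ proves \eqref{w3}.

Fix $\sigma\in(0,1)$ with $8C\sigma\le c_1$, and put $\beta:=\sigma\eta$. From \eqref{w1}, \eqref{w2} and \eqref{w3} we obtain
\begin{equation}\label{w4}
\sum_{\substack{\ell\in I\\ P^-(\ell)>X^\beta}}\big(|\lambda_f(\ell)|\pm\lambda_f(\ell)\big)\omega(\ell)\ge\frac{c_1Y}{2\log X}.
\end{equation}
Each $\ell$ here has at most $2/\beta$ prime factors, so $\lambda_f(\ell)\ll1$ and $\omega(\ell)\ll1$. By Lemma \ref{sieve} there are $O(Y/\log X)$ such $\ell$. If $c_2$ is small enough, the terms with $\pm\lambda_f(\ell)<c_2$ therefore contribute at most half of the right-hand side of \eqref{w4}. The other terms are bounded, so their number is $\gg Y/\log X$.
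\end{proof}

\section{Proof of Theorem \ref{thm1}}

Put $g(n):=|\lambda_f(n)|^{2r}$ if $\lambda_f(n)\ne0$, and $g(n):=0$ otherwise. This function is multiplicative. The upper bound follows from Lemma \ref{Shiu} and \eqref{Mertens}.

For the lower bound we may rename $\eps$, and so assume that $\eps\le\frac1{100}$ and $x^{7/17+3\eps}\le y\le x$. Let $\beta$ and $c_2$ be as in Lemma \ref{signs}, and put $\gamma:=\min(\beta/2,\eps)$. For $m\le x^\gamma$, the interval $(x/m,(x+y)/m]$ has length at least $x^{7/17+2\eps}$. At least half of it is covered by disjoint subintervals $(X,X+X^{7/17+\eps}]$ with $\sqrt x\le X\le2x$. Lemma \ref{signs} gives, for either sign,
\begin{equation}\label{key}
\Big|\Big\{\frac xm<\ell\le\frac{x+y}m:\ P^-(\ell)>x^\gamma,\ \pm\lambda_f(\ell)\ge c_2\Big\}\Big|\gg\frac y{m\log x}.
\end{equation}

For such $m$ and $\ell$ we have $(m,\ell)=1$, and hence $\lambda_f(m\ell)=\lambda_f(m)\lambda_f(\ell)$. The product $m\ell$ determines $m$, as its part composed of primes $p\le x^\gamma$. If $\lambda_f(m)\ne0$, we can choose the sign in \eqref{key} so that $\lambda_f(m\ell)$ has the sign required. Therefore
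\begin{equation}\label{reduce}
S_f^\pm(x,y;r)\gg\frac y{\log x}\sum_{m\le x^\gamma}\frac{g(m)}m.
\end{equation}

Let $P$ be the product of the primes $p\le x^{\gamma/4^{r+1}}$, and put
$$
{\mathscr P}:=\sum_{m\mid P}\frac{g(m)}m=\prod_{p\mid P}\Big(1+\frac{g(p)}p\Big).
$$
By \eqref{Mertens}, ${\mathscr P}\asymp(\log x)^{\theta_r+1}$. Since $g(p)\le4^r$, we have
$$
\sum_{m\mid P}\frac{g(m)\log m}m\le{\mathscr P}\sum_{p\mid P}\frac{4^r\log p}p\le\tfrac12{\mathscr P}\gamma\log x
$$
for large $x$. The divisors $m>x^\gamma$ thus account for at most half of ${\mathscr P}$. Hence the sum in \eqref{reduce} is at least $\frac12{\mathscr P}$, which completes the proof.
\hfill$\square$

\section{Proof of Theorem \ref{thm2}}

We begin with the partial sums of the Voronoi series. The decomposition below is the one used by Montgomery \& Vaughan \cite{MV} for linear phases.

\begin{lemma}\label{twist}
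For $M\ge2$ and $M\le t\le M^2$, we have
$$
E(M,t):=\sum_{n\le M}\lambda_f(n)\,e(t\sqrt n)\ll\frac M{\log M}.
$$
\end{lemma}

\begin{proof}
We may suppose that $M$ is large. There is an absolute constant $\delta_0\in(0,1)$ such that
\begin{equation}\label{vdC}
\sum_{n\le Z'}e(\tau\sqrt n)\ll Z^{1-\delta_0}\qquad(1\le Z'\le Z,\quad Z^{1/4}\le|\tau|\le Z^{10}).
\end{equation}
Indeed, the terms $n\le\sqrt Z$ may be bounded trivially. On a range $n\sim Z_1$ with $\sqrt Z\le Z_1\le Z$, choose an integer $2\le j\le22$ with $Z_1^{-5/4}\le|\tau|Z_1^{1/2-j}\le Z_1^{-1/4}$, and apply van der Corput's $j$th derivative test (\cite{Ti}, Theorems 5.9, 5.11 and 5.13).

Let $1\le K\le M^{1/2}$ and $q\le M^{1/10}$. We claim that, for any complex numbers $b_m$,
\begin{equation}\label{square}
\sum_{\substack{n\ge1\\ q\mid n}}\bigg|\sum_{\substack{m\sim K\\ mn\le M}}b_m\,e(t\sqrt{mn})\bigg|^2
=\frac Mq\sum_{m\sim K}\frac{|b_m|^2}m+O\Big(M^{1-\delta_0/2}\sum_{m\sim K}|b_m|^2\Big).
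\end{equation}
On expanding the square, the diagonal gives $\sum|b_m|^2\lfloor M/(qm)\rfloor$. For $m\ne m'$, the sum over $n$ has the form \eqref{vdC} with
$$
Z=M/(qK)\in[M^{2/5},M],\qquad \tau=t\sqrt q\,(\sqrt m-\sqrt{m'}).
$$
Since $\frac13M^{3/4}\le|\tau|\le M^3$, this sum is $\ll M^{1-\delta_0/2}/K$. Now \eqref{square} follows from $(\sum|b_m|)^2\ll K\sum|b_m|^2$.

Logarithmic differentiation of the Euler product of $L(s,f)$ gives
$$
\lambda_f(n)\log n=\sum_{ab=n}\lambda_f(a)\Lambda_f(b),
$$
where $\Lambda_f$ is supported on prime powers, $\Lambda_f(p)=\lambda_f(p)\log p$ and $|\Lambda_f(p^\nu)|\le2\log p$. By \eqref{basic} we have $\sum_{n\le u}|\lambda_f(n)|\ll u$. So $\sum_{n\le M}|\lambda_f(n)|\log(M/n)\ll M$, and the terms $b=p^\nu$ with $\nu\ge2$ contribute $O(M)$ to the sum over $n\le M$. Thus
\begin{equation}\label{bilinear}
E(M,t)\log M=\sum_{ap\le M}\lambda_f(a)\lambda_f(p)(\log p)\,e(t\sqrt{ap})+O(M).
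\end{equation}

Let $K\le M^{1/2}$ run over $1,2,4,\dots$. Denote by $\Sigma_K$ the part of the last sum with $p\sim K$ and $p\le M^{1/2}$, and by $\Sigma_K'$ the part with $a\sim K$ and $p>M^{1/2}$. Together these parts make up the whole sum.

For $\Sigma_K$ we apply Cauchy's inequality in $a$, then \eqref{basic}, and \eqref{square} with $q=1$. Since $\sum_{p\sim K}(\log p)^2\ll K\log(2K)$, we get
$$
|\Sigma_K|^2\ll\frac MK\cdot K\log(2K)\Big(\frac MK+M^{1-\delta_0/2}\Big)
=M^2\log(2K)\big(K^{-1}+M^{-\delta_0/2}\big).
$$

For $\Sigma'_K$ we apply Cauchy's inequality in $p$ with the weight $\log p$. We majorize the primes $p>M^{1/2}$ by the upper bound sieve of Lemma \ref{sieve}, with $z^s=M^{\delta_0/10}$. Then \eqref{square} and \eqref{basic} give
\begin{align*}
|\Sigma'_K|^2&\ll\frac{M\log M}K\sum_q\mu_q^+\sum_{\substack{n\ge1\\ q\mid n}}
\bigg|\sum_{\substack{a\sim K\\ an\le M}}\lambda_f(a)\,e(t\sqrt{an})\bigg|^2\\
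&\ll\frac{M\log M}K\Big(\frac M{\log M}+KM^{1-2\delta_0/5}\Big)
\ll M^2\big(K^{-1}+M^{-\delta_0/3}\big).
\end{align*}
Taking square roots and summing over $K$, we see that the right-hand side of \eqref{bilinear} is $O(M)$.
\end{proof}

We now prove Theorem \ref{thm2}. Put $a_f(n):=\lambda_f(n)n^{(k-1)/2}$ and $A(x):=\sum_{n\le x}a_f(n)$. The functional equation of $L(s,f)$ yields the absolutely convergent expansion (see \cite{CN})
$$
A_1(x):=\int_0^xA(u)\dd u
=\pm\frac{\sqrt N}{2\pi}\sum_{n\ge1}a_f(n)\Big(\frac xn\Big)^{(k+1)/2}J_{k+1}\Big(4\pi\sqrt{\frac{nx}N}\Big),
$$
where the sign is the root number of $f$. By the asymptotic formula for the Bessel function, there is a complex constant $c_f$ such that
\begin{equation}\label{Voronoi}
A_1(x)=x^{k/2+1/4}\,\Re\big\{c_f\Phi\big(2\sqrt{x/N}\big)\big\}+O(x^{k/2-1/4})
\end{equation}
for $x\ge1$, where $\Phi$ is the bounded function
$$
\Phi(t):=\sum_{n\ge1}\lambda_f(n)n^{-5/4}e(t\sqrt n).
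$$

Let $x$ be large and put
$$
y:=x^{1/3}(\log x)^{-16/(9\pi)},\qquad M_0:=x/y^2.
$$
By Lemma \ref{Shiu} and \eqref{Mertens} with $r=\frac12$,
$$
A(x)=\frac{A_1(x+y)-A_1(x)}y+O\big(x^{(k-1)/2}y(\log x)^{\theta_{1/2}}\big).
$$
Let $t_1:=2\sqrt{x/N}$ and $t_2:=2\sqrt{(x+y)/N}$, so that $t_2-t_1\ll M_0^{-1/2}$. From \eqref{Voronoi} we deduce that
\begin{equation}\label{Abound}
x^{-(k-1)/2}A(x)\ll x^{3/4}y^{-1}|\Phi(t_2)-\Phi(t_1)|+y(\log x)^{\theta_{1/2}}.
\end{equation}

Let $t\in[t_1,t_2]$. We use Lemma \ref{twist} for $t^{1/2}\le M\le t$, and the trivial bound $E(M,t)\ll M$ for other $M$. As $t\asymp x^{1/2}$ and $M_0=x^{1/3+o(1)}$, partial summation gives
\begin{align*}
\sum_{n\le M_0}\frac{\lambda_f(n)}{n^{3/4}}\,e(t\sqrt n)&\ll\frac{M_0^{1/4}}{\log x}+t^{1/8}\ll\frac{M_0^{1/4}}{\log x},\\
\sum_{n>M_0}\frac{\lambda_f(n)}{n^{5/4}}\,e(t\sqrt n)&\ll\frac{M_0^{-1/4}}{\log x}+t^{-1/4}\ll\frac{M_0^{-1/4}}{\log x}.
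\end{align*}
The first estimate bounds the derivative of the part of $\Phi$ with $n\le M_0$, and the second bounds the rest of $\Phi$. Hence $\Phi(t_2)-\Phi(t_1)\ll M_0^{-1/4}/\log x$. Inserting this in \eqref{Abound}, we obtain
$$
x^{-(k-1)/2}A(x)\ll\frac{(x/y)^{1/2}}{\log x}+y(\log x)^{8/(3\pi)-1}\ll x^{1/3}(\log x)^{8/(9\pi)-1}.
$$
A further partial summation gives the same bound for $S_f(x)$.
\hfill$\square$

\section{Proof of Corollary \ref{cor}}

The first assertion is the case $r=0$ of Theorem \ref{thm1}, because $\theta_0=0$.

For the second, let $\gamma$ be as in \eqref{key}. Let $m$ be the product of the primes $p\le\frac12\gamma\log x$ with $\lambda_f(p)\ge\frac32$. The bound $\prod_{p\le u}p\le4^u$ shows that $m\le x^\gamma$. By \eqref{ST}, $m$ has $\gg\log x/\log\log x$ prime factors, so $\log\lambda_f(m)\gg\log x/\log\log x$. For either sign, take any $\ell$ counted in \eqref{key}. Then $n=m\ell$ lies in $(x,x+y]$ and satisfies $\pm\lambda_f(n)\ge c_2\lambda_f(m)$.
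\hfill$\square$

\end{document}
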